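\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Mov}{\mathrm{Mov}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\wH}{\widetilde{H}}

\title[Stable birational types of cubic fourfolds]{Cubic fourfolds with isomorphic Fano varieties of lines and different stable birational types}
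\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We write down two smooth cubic fourfolds over $\bQ$ with isomorphic Fano varieties of lines and equivalent Kuznetsov components, one unirational and the other without rational points. We also construct real cubic fourfolds, very general in infinitely many Hassett divisors, that contain real lines and have isomorphic Fano varieties of lines but are not stably birational over $\bR$. Thus, over non-closed fields, the birationality conjectures of Huybrechts and of Brooke, Frei and Marquand fail even in their stable forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $X'$ be smooth cubic fourfolds over a field $k$ of characteristic zero, with Kuznetsov components $\calA_X,\calA_{X'}$ and Fano varieties of lines $F,F'$. Following \cite{BFM}, we compare three relations, all understood over $k$:
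\begin{enumerate}
\item[(\textbf{BE})] $X$ and $X'$ are birational;
\item[(\textbf{FM})] there is a Fourier--Mukai equivalence $\calA_X\simeq\calA_{X'}$;
\item[(\textbf{BF})] $F$ and $F'$ are birational.
\end{enumerate}

For $k=\bC$, Huybrechts conjectured that (\textbf{FM}) implies (\textbf{BE}) \cite[Conjecture 7.3.21]{Huy}, and Brooke, Frei and Marquand conjectured that (\textbf{BF}) implies (\textbf{BE}) \cite{BFM}. Supporting examples were found in \cite{FL,BFM,BM,JMM}. Then came obstructions to birationality from Gromov--Witten theory \cite{KKPY,Gue,OAI}. As reported by Kemboi and Marquand \cite{KM}, Baji has announced counterexamples to the first conjecture, and they show that some of these have isomorphic Fano varieties of lines.

These results concern birational equivalence, which already for cubic threefolds is finer than stable birational equivalence \cite{TZ}. The natural way to repair the two conjectures is therefore to replace (\textbf{BE}) by
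\begin{enumerate}
\item[(\textbf{SB})] $X\times\bP^n$ and $X'\times\bP^n$ are birational for some $n$.
\end{enumerate}
In favor of this, (\textbf{FM}) implies over any field that $X$ and $X'$ have isomorphic Chow motives with rational coefficients \cite{FV}.

\begin{question}\label{q:stable}
Does $\mathrm{(}\mathbf{FM}\mathrm{)}$ or $\mathrm{(}\mathbf{BF}\mathrm{)}$ imply $\mathrm{(}\mathbf{SB}\mathrm{)}$?
\end{question}

We show that over non-closed fields the answer is no, for two independent reasons. The first is that neither $\calA_X$ nor $F$ determines whether $X$ has a rational point.

\begin{theorem}\label{thm:Q}
Consider the smooth cubic fourfolds over $\bQ$
\begin{align*}
X&\colon\ x_0^3+7x_1^3+49x_2^3+7x_0x_1x_2+2\,(y_0^3+7y_1^3+49y_2^3-35y_0y_1y_2)=0,\\
X'&\colon\ x_0^3+7x_1^3+49x_2^3+7x_0x_1x_2+2\,(y_0^3+y_1^3+y_2^3-5y_0y_1y_2)=0.
\end{align*}
Then, over $\bQ$,
\begin{enumerate}
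\item[(\textbf{FM})] $\calA_X\simeq\calA_{X'}$,
\item[(\textbf{BF})] $F\cong F'$, and
\item[$\neg$(\textbf{SB})] $X'$ is unirational, while every closed point of $X$ has degree divisible by $3$.
\end{enumerate}
\end{theorem}

There are similar pairs over every number field and over $\bC(s,t)$ (Theorem~\ref{thm:family}). They come from a general statement about cubics $f_1(x)+cf_2(y)=0$. Once $c$ is suitably normalized, the Kuznetsov component and the birational class of the Fano variety depend only on the surface $\{f_1=0\}\times\{f_2=0\}$ together with the line bundle $\calO(1,-1)$ (Theorem~\ref{thm:sums}). This line bundle is indefinite, so it does not determine the two factors.

The obstruction in Theorem~\ref{thm:Q} lives at the prime $3$ and disappears as soon as the cubics contain a line. The second obstruction lives at the prime $2$ and does not.

\begin{theorem}\label{thm:R}
For infinitely many $d$, there are smooth cubic fourfolds $X$ and $X'$ over $\bR$, whose complexifications are very general in the Hassett divisor $\calC_d$, such that
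\begin{enumerate}
\item[(\textbf{BF})] $F\cong F'$ over $\bR$, and
\item[$\neg$(\textbf{SB})] $X$ and $X'$ are not stably birational over $\bR$.
\end{enumerate}
They contain real lines and are deformation equivalent over $\bR$.
\end{theorem}

Here the invariant is a $\bZ/2$-valued linear form on the conjugation-invariant part of the transcendental lattice. It is defined whenever the real locus is disconnected, and it cannot be read off from $F$. The cubics in Theorem~\ref{thm:R} are Fourier--Mukai partners over $\bC$ by \cite[Section 6.1]{BM}; we do not claim that the equivalence descends to $\bR$.

We do not answer Question~\ref{q:stable} over $\bC$. A counterexample there would produce a stably irrational complex cubic fourfold, and we know of none. In particular, the cubics of Theorem~\ref{thm:Q} become isomorphic over $\bQ(\sqrt[3]{7})$.

The closest earlier result to Theorem~\ref{thm:Q} is that of Addington, Antieau, Frei and Honigs \cite{AAFH}, who found derived equivalent varieties with trivial canonical bundle of which only one has a rational point. For cubic fourfolds, candidate counterexamples to equivariant versions of the two conjectures were proposed in \cite{BBM}.

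\subsection*{Outline}
Section~\ref{sec:prelim} collects what we need on Fano varieties of lines and on matrix factorizations. Section~\ref{sec:sums} treats sums of two plane cubics. We prove Theorem~\ref{thm:Q} in Section~\ref{sec:Q}. Theorem~\ref{thm:R} is proved in Section~\ref{sec:R}, which depends only on Section~\ref{subsec:fano}.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $k$ is a subfield of $\bC$. Singular cohomology and N\'eron--Severi groups are those of the complexifications. We fix a primitive cube root of unity $\zeta\in\bC$.

\subsection{Fano varieties of lines}\label{subsec:fano}
Let $h$ be the hyperplane class of $X$. The variety $F$ is hyperk\"ahler of K3$^{[2]}$ type, and we write $(x,y)$ and $x^2$ for the Beauville--Bogomolov--Fujiki form. The Abel--Jacobi map $\alpha\colon H^4(X,\bZ)\to H^2(F,\bZ)$ sends $h^2$ to the Pl\"ucker class $g$, which has square $6$ and divisibility $2$. It identifies $H^4(X,\bZ)_{prim}$ with $g^\perp$, reversing the sign of the form \cite{BD}. The discriminant group of $H^2(F,\bZ)$ has order $2$, so every primitive class of divisibility $2$ is congruent to $g$ modulo $2$.

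We use the following standard facts; see \cite[Theorems 1.3, 1.6 and Section 9]{Mar} and \cite[Theorem 3.16 and Section 4]{Deb}.

\begin{theorem}\label{thm:torelli}
Let $F$ and $F'$ be complex projective manifolds of K3$^{[2]}$ type.
\begin{enumerate}
\item The interior of $\Mov(F)$ is a chamber cut out of the positive cone by the hyperplanes $\delta^\perp$, for $\delta\in\NS(F)$ of square $-2$. The ample cone is a chamber cut out by these and by the hyperplanes $\rho^\perp$, for $\rho\in\NS(F)$ of square $-10$ and divisibility $2$.
\item A Hodge isometry $\psi\colon H^2(F,\bZ)\to H^2(F',\bZ)$ taking some interior point of $\Mov(F)$ to an interior point of $\Mov(F')$ is induced by a unique birational map. This map is an isomorphism if $\psi$ takes some ample class to an ample class.
\end{enumerate}
\end{theorem}

If $F$ and $F'$ are defined over $k$, we call $\psi$ \emph{Galois equivariant} if the induced map on $H^2(-,\bQ_\ell(1))$ is, for some prime $\ell$.

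\begin{lemma}\label{lem:descent}
If $\psi$ in Theorem~\ref{thm:torelli}(2) is Galois equivariant, then the birational map inducing it is defined over $k$.
\end{lemma}
\begin{proof}
Every conjugate of the map under $\mathrm{Aut}(\bC/k)$ also induces $\psi$. By uniqueness its graph is invariant, so it descends to $k$.
\end{proof}

The Kuznetsov component is $\calA_X=\langle\calO_X,\calO_X(1),\calO_X(2)\rangle^\perp\subset D^b(X)$. Its topological K-theory with the pairing $-\chi$ is the Mukai lattice $\wH(X)$ \cite{AT}. The classes whose Chern characters are polynomials in $h$ form a root lattice $A_2\subset\wH(X)$, whose orthogonal complement is the primitive cohomology. Let $\lambda_1\in A_2$ be the root given by projecting $\calO_\ell(1)$ to $\calA_X$, for a line $\ell$. By \cite[Proposition 7]{Add}, there is a Hodge isometry
\begin{equation}\label{eq:addington}
\lambda_1^\perp\xrightarrow{\ \sim\ }H^2(F,\bZ),
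\end{equation}
obtained by pulling back to the universal line, pushing forward to $F$ and taking $c_1$. It is Galois equivariant and commutes with automorphisms of $X$.

\subsection{Matrix factorizations}\label{subsec:mf}
Let $R$ be a polynomial ring over $k$ graded by an abelian group $M$, and let $W\in R$ be homogeneous. We write $\MF^M(W)$ for the dg category of $M$-graded matrix factorizations of $W$. The group $M$ acts on it by grading shifts. We identify Morita equivalent dg categories, and we use the following results.

\begin{enumerate}
\item[(M1)] \cite{Orl} If $W$ defines a smooth cubic fourfold $X$, then $\MF^\bZ(W)\simeq\calA_X$. The factorization attached to a graded $R/W$-module goes to a complex which, up to twist and shift, differs from the associated sheaf by a bounded complex of sums of line bundles $\calO_X(i)$.
\item[(M2)] \cite{Orl}, \cite[Section 5]{BFK1} If $f$ defines a smooth plane cubic $C$, then $\MF^\bZ(f)\simeq D^b(C)$. A skyscraper $\calO_p$ corresponds, up to grading and cohomological shift, to the Koszul factorization of the homogeneous ideal of $p$. The grading shift $(1)$ corresponds to $\tau_C=T_{\calO}\circ(-\otimes\calO(1))$, where $T_\calO$ is the spherical twist.
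\item[(M3)] \cite{BFK2} Let $f_1(x)$ and $f_2(y)$ define smooth plane cubics. Put $M=\bZ^2/(3,-3)$, with $\deg x_i=(1,0)$ and $\deg y_i=(0,1)$. Then the external product is an equivalence $\MF^\bZ(f_1)\otimes\MF^\bZ(f_2)\simeq\MF^M(f_1+f_2)$.
\end{enumerate}

Some of these are stated over algebraically closed fields in the references. They hold over $k$ because the functors are defined over $k$, and being a Morita equivalence can be checked after extending scalars. Likewise, two kernels of autoequivalences that are isomorphic over $\bC$ are isomorphic over $k$, as the space of maps between them is one-dimensional.

Finally, let $A$ be a smooth projective geometrically connected variety. The space of autoequivalences of the dg category $D^b(A)$ has $\pi_1=k^\times$ and no higher homotopy groups \cite{Toe}. This has the following consequence.

\begin{enumerate}
\item[(M4)] \cite[Section 3]{BP} The actions of $\bZ/3$ on $D^b(A)$ whose generator lies in a given isomorphism class form, if there are any, a torsor under $H^2(\bZ/3,k^\times)=k^\times/k^{\times3}$. A scalar acts by rescaling the isomorphism between the cube of the generator and the identity.
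\end{enumerate}

\section{Sums of two plane cubics}\label{sec:sums}

Let $f_1,f_2$ be ternary cubic forms over $k$ defining smooth curves $C_1,C_2$, with Jacobians $E_1,E_2$. For $c\in k^\times$, the cubic fourfold
\[
X_c=\{f_1(x)+cf_2(y)=0\}\subset\bP^5
\]
is smooth. Its Fano variety contains the surface $A=C_1\times C_2$ of lines joining $C_1$ to $C_2$. Over $\bC$, it has the automorphism $z\colon(x:y)\mapsto(x:\zeta y)$. We use primes for the same objects attached to a second pair $f_1',f_2'$.

\begin{theorem}\label{thm:sums}
Suppose there is an isomorphism $u\colon A\to A'$ over $k$ with $u^*\calO(1,-1)\cong\calO(1,-1)$. Then there is $\kappa\in k^\times$ such that, for every $c\in k^\times$, the cubics $X=X_c$ and $X'=X'_{\kappa c}$ satisfy over $k$:
\begin{enumerate}
\item[(\textbf{FM})] $\calA_X\simeq\calA_{X'}$, and
\item[(\textbf{BF})] there is a birational map $F\dashrightarrow F'$ commuting with $z$.
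\end{enumerate}
This map is an isomorphism if no homomorphism $E_1\to E_2$ over $\bC$ has degree $n^2+n+1$ with $n\in\bZ$.
\end{theorem}

We construct the equivalence in Section~\ref{subsec:kuz}. In Section~\ref{subsec:cone} we show that no wall separates two positive $z$-invariant classes on $F$, which turns the equivalence into a map of Fano varieties.

\subsection{The Kuznetsov component}\label{subsec:kuz}
The link between $\calA_{X_c}$ and $D^b(A)$ is known \cite{BFK2,Lim,Hu}. We need to see exactly which data on $A$ it uses.

Let $\calD_c=\MF^M(f_1+cf_2)$ with $M$ as in (M3). The kernel of the total degree $M\to\bZ$ is generated by the element $\nu=(1,-1)$ of order $3$, so the shift by $\nu$ is an action of $\bZ/3$ on $\calD_c$. The functor $\pi\colon\calD_c\to\MF^\bZ(f_1+cf_2)$ that remembers only the total degree satisfies
\begin{equation}\label{eq:orbit}
\Hom(\pi P,\pi Q)=\bigoplus_{i\in\bZ/3}\Hom(P,Q(i\nu)).
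\end{equation}
Its image contains all grading shifts of the factorization of the residue field, and these split-generate. So by (M1), $\calA_{X_c}$ is the orbit category of $\calD_c$ by $\bZ/3$. Over $\bC$, the automorphism $z$ fixes each $\pi P$ up to a diagonal change of basis, and acts on the $i$-th summand of \eqref{eq:orbit} by $\zeta^{-i}$. In other words, $z$ generates the action of the dual group.

\begin{lemma}\label{lem:constant}
There is a $k$-linear equivalence $\calD_1\simeq\calD_c$ under which the two actions of $\bZ/3$ have isomorphic generators and differ by $c^{\epsilon}\in k^\times/k^{\times3}$. The sign $\epsilon=\pm1$ is independent of $f_1$, $f_2$ and $c$.
\end{lemma}
\begin{proof}
For $m=(m_1,m_2)\in M$, let $b(m)\in\{0,1,2\}$ be the residue of $m_2$ modulo $3$. Choose a cube root $t$ of $c$. A map $R(m)\to R(m')$ is a polynomial $\phi$ all of whose monomials have $y$-degree congruent to $b(m')-b(m)$. Hence
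\[
S\phi=t^{\,b(m)-b(m')}\,\phi(x,ty)
\]
has coefficients in $k$. This rule respects composition and takes $f_1+f_2$ to $f_1+cf_2$, so it defines an isomorphism of dg categories $S\colon\calD_1\to\calD_c$.

There is a natural isomorphism $S(P(\nu))\to(SP)(\nu)$ acting on the summand $R(m+\nu)$ by $t^{\,b(m+\nu)-b(m)+1}$. This scalar is $c$ if $b(m)=0$ and $1$ otherwise. The threefold iterate of the isomorphism is therefore multiplication by $c$.
\end{proof}

By (M2) and (M3), $\calD_1\simeq D^b(A)$, and the generator acts by $\sigma=\tau_{C_1}\boxtimes\tau_{C_2}^{-1}$.

\begin{lemma}\label{lem:kernel}
Given $u$ as in Theorem~\ref{thm:sums}, there is a line bundle $B$ on $A$ such that $\Psi=u_*(-\otimes B)$ satisfies $\Psi\sigma\cong\sigma'\Psi$.
\end{lemma}
\begin{proof}
Write $p_1,p_2$ for the projections to the source and target of a kernel. The kernels of $\tau_C$ and $\tau_C^{-1}$ are $\calO(-\Delta)\otimes p_1^*\calO(1)[1]$ and $\calO(\Delta)\otimes p_2^*\calO(-1)$. Conjugating by a line bundle $B$ multiplies a kernel by $p_1^*B^{-1}\otimes p_2^*B$. So after conjugation by $\calO(0,1)$, the kernel of $\sigma$ is
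\begin{equation}\label{eq:kernel}
\partial^*N\otimes p_1^*\calO(1,-1)[1],
\end{equation}
where $\partial\colon A\times A\to J=E_1\times E_2$ is the difference map and $N=\calO(E_1\times0-0\times E_2)$.

Identify $A'$ with $A$ by $u$. This identifies $J'$ with $J$ and $\partial'$ with $\partial$, so the kernels \eqref{eq:kernel} for $\sigma$ and $\sigma'$ differ only by $\partial^*(N'\otimes N^{-1})$. Both $N$ and $N'$ are symmetric and have numerical class $-\frac13c_1(\calO(1,-1))$. Thus $N'\otimes N^{-1}$ is a $k$-rational $2$-torsion point of $\mathrm{Pic}^0_J=\mathrm{Pic}^0_A$.

The obstruction in $\mathrm{Br}(k)$ to representing this point by a line bundle $B_0$ on $A$ is killed by $2$. It is also killed by $9$, since $A$ has a zero-cycle of degree $9$. So $B_0$ exists, and $\partial^*(N'\otimes N^{-1})\cong p_1^*B_0^{-1}\otimes p_2^*B_0$. Conjugation by $B_0$ now matches the two kernels.
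\end{proof}

\begin{proposition}\label{prop:FM}
Given $u$, there is $\kappa\in k^\times$ such that $X=X_c$ and $X'=X'_{\kappa c}$ satisfy $\mathrm{(}\mathbf{FM}\mathrm{)}$ for all $c$. Moreover, there is a Galois equivariant Hodge isometry $\psi\colon H^2(F,\bZ)\to H^2(F',\bZ)$ commuting with $z$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:kernel} and (M4), $\Psi$ identifies the actions on $\calD_1$ and $\calD_1'$ up to an element of $k^\times/k^{\times3}$. By Lemma~\ref{lem:constant}, there is then $\kappa$ such that $\calD_c$ and $\calD'_{\kappa c}$ are equivalent as categories with $\bZ/3$-action, for every $c$. Passing to orbit categories gives a $k$-linear dg equivalence $\Phi\colon\calA_X\to\calA_{X'}$. It is given by a kernel on $X\times X'$ defined over $k$ \cite{Toe}. Over $\bC$, it commutes with $z$ and sends $\pi\calO_a$ to $\pi'\calO_{u(a)}$ for $a\in A(\bC)$.

The induced Hodge isometry $\wH(X)\to\wH(X')$ is thus Galois equivariant and commutes with $z$. By (M2), $\pi\calO_a$ is, up to shifts, the Koszul factorization of the ideal of the line parametrized by $a$. So its class lies in $A_2$ by (M1). Since $\sigma\calO_a$ is a line bundle shifted by one, \eqref{eq:orbit} gives
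\[
\chi(\pi\calO_a,\pi\calO_a)=\chi(\calO_a,\calO_a)+\chi(\calO_a,\sigma\calO_a)+\chi(\sigma\calO_a,\calO_a)=0-1-1.
\]
Hence our isometry takes a root of $A_2\subset\wH(X)$ to a root of $A_2\subset\wH(X')$.

Reflections in roots of $A_2$ are Galois equivariant Hodge isometries commuting with $z$, and the group they generate is transitive on roots. Composing with them, we may assume that $\lambda_1$ goes to $\lambda_1'$. Now apply \eqref{eq:addington}.
\end{proof}

\subsection{Lattice theory and the movable cone}\label{subsec:cone}
Here we work over $\bC$, so we may take $c=1$. Each $f_i$ is fixed by a Heisenberg group of order $27$ in $\mathrm{SL}_3$, which acts on $C_i$ through translations by $E_i[3]$. Let $\Gamma\subset\mathrm{PGL}_6$ be the image of the product of these two groups. It acts on $X$ and is a central extension
\[
1\to\langle z\rangle\to\Gamma\to E_1[3]\times E_2[3]\to1
\]
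with nondegenerate commutator pairing. A subgroup not containing $z$ maps injectively to an isotropic subspace of $\mathbb{F}_3^4$, so it has order at most $9$. Consequently,
\begin{equation}\label{eq:27}
\text{a class not fixed by $z$ has at least $27$ translates under $\Gamma$.}
\end{equation}

We identify $\Hom(E_1,E_2)$ with the integral Hodge classes in $H^1(C_1)\otimes H^1(C_2)\subset H^2(A)$, so that $\gamma^2=-2\deg\gamma$.

\begin{lemma}\label{lem:invariant}
The group $\Gamma$ acts trivially on $H^2(F,\bQ)^z$, which has dimension $5$. There are classes $\xi_\gamma$, additive in $\gamma$, such that
\[
\NS(F)^z=\{ag+\xi_\gamma : a\in\bZ,\ \gamma\in\Hom(E_1,E_2)\},\qquad (ag+\xi_\gamma)^2=6(a^2-\deg\gamma).
\]
\end{lemma}
\begin{proof}
The Jacobian ring of $X$ is the tensor product of those of $f_1$ and $f_2$, each with Hilbert function $1,3,3,1$. Its $z$-invariant parts in degrees $0,3,6$ have dimensions $1,2,1$. By Griffiths' description of primitive cohomology, $\dim H^2(F,\bQ)^z=5$.

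Let $p\colon P\to A$ be the universal line and $j\colon P\to X$ the natural map. As in \cite{SK}, the blow-up $\widetilde X$ of $X$ along $C_1\sqcup C_2$ is the divisor $s^3f_1+t^3f_2=0$ in a $\bP^1$-bundle over $\bP^2\times\bP^2$. Its exceptional divisors are $\{t=0\}=C_1\times\bP^2$ and $\{s=0\}=\bP^2\times C_2$. The map $j$ lifts to an embedding $\tilde\jmath$ of $P$ as the divisor $\{f_1=f_2=0\}$. Since $\mathrm{div}(f_1)=P+3\{t=0\}$, the normal bundle of $P$ has degree $-3$ on the fibers of $p$.

Let $\gamma\in H^1(C_1)\otimes H^1(C_2)$. Then $\gamma$ is orthogonal to the restrictions to $A$ of $H^2(C_1\times\bP^2)$ and $H^2(\bP^2\times C_2)$. So $\tilde\jmath_*p^*\gamma$ is orthogonal to the exceptional part of $H^4(\widetilde X)$, and is therefore the pullback of $j_*p^*\gamma$. It follows that
\[
j_*p^*\gamma\cdot j_*p^*\gamma'=-3\,\gamma\cdot\gamma'\qquad\text{for all }\gamma'\in H^2(A).
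\]
Also $g|_A=c_1(\calO(1,1))$ is orthogonal to $\gamma$, so $j_*p^*\gamma$ is primitive. The class $\xi_\gamma=-\alpha(j_*p^*\gamma)$ is thus $z$-invariant and satisfies
\[
\xi_\gamma|_A=3\gamma,\qquad(\xi_\gamma,g)=0,\qquad\xi_\gamma^2=3\gamma^2.
\]
By the dimension count, $g$ and the $\xi_\gamma$ span $H^2(F,\bQ)^z$, and restriction to $A$ is injective on this space. As $\Gamma$ acts on $A$ by translations, it acts trivially on $H^2(F,\bQ)^z$.

Now let $ag+\xi_\gamma\in\NS(F)^z$, with $a$ and $\gamma$ a priori rational. The corresponding line bundle is $\Gamma$-invariant, so its restriction to $A$ is invariant under all $3$-torsion translations. Its class $a\,c_1(\calO(1,1))+3\gamma$ is therefore divisible by $3$ \cite[\S23, Theorem 3]{Mum}. By the K\"unneth decomposition, $a$ and $\gamma$ are integral.
\end{proof}

\begin{proposition}\label{prop:cone}
Every $z$-invariant class in the positive cone of $F$ lies in the interior of $\Mov(F)$. If no element of $\Hom(E_1,E_2)$ has degree $n^2+n+1$, then every such class is ample.
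\end{proposition}
\begin{proof}
These classes form a convex set containing $g$. So it suffices to show that such a class $\eta$ lies on none of the relevant hyperplanes of Theorem~\ref{thm:torelli}(1). The lattice $L=\eta^\perp\cap\NS(F)$ is negative definite of rank at most $20$, and it is $\Gamma$-stable by Lemma~\ref{lem:invariant}.

Suppose $L$ contains classes of square $-2$. They form a root system, and none is orthogonal to the ample class $g$. Thus $g$ selects a set of at most $20$ simple roots, which $\Gamma$ permutes. By \eqref{eq:27} they are fixed by $z$. This is impossible, because invariant classes have square divisible by $6$. The first claim follows.

Suppose next that $\rho\in L$ has square $-10$ and divisibility $2$. It is not fixed by $z$, so its orbit $\rho_1,\rho_2,\dots$ has at least $27$ elements. They all have the same nonzero pairing with $g$, so no two are opposite. For $i\ne j$, the classes $(\rho_i\pm\rho_j)/2$ are nonzero elements of $L$, with squares $-5\pm(\rho_i,\rho_j)/2$. Both squares are even and at most $-4$, so $(\rho_i,\rho_j)=\pm2$.

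All the $\rho_i$ have the same projection $\bar\rho=(\rho+z\rho+z^2\rho)/3$ to the invariant subspace, and
\[
(3\bar\rho)^2=-30+6(\rho,z\rho)\in\{-18,-42\}.
\]
If the value is $-42$, the vectors $v_i=\rho_i-\bar\rho\in L\otimes\bQ$ satisfy $v_i^2=-16/3$ and $(v_i,v_j)\ge8/3$. Then $(v_1+v_2+v_3+v_4)^2>0$, which is absurd. So the value is $-18$. Since $3\bar\rho\equiv g$ modulo $2$, Lemma~\ref{lem:invariant} gives $3\bar\rho=(2n+1)g+2\xi_\gamma$ with $(2n+1)^2-4\deg\gamma=-3$. That is, $\deg\gamma=n^2+n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Take $\kappa$ and $\psi$ from Proposition~\ref{prop:FM}. The class $\psi^{-1}(g')\in\NS(F)$ is $z$-invariant of square $6$. After changing the sign of $\psi$ if necessary, it lies in the positive cone. By Proposition~\ref{prop:cone} and Theorem~\ref{thm:torelli}, $\psi$ is induced by a birational map, which is an isomorphism under the stated hypothesis. The map commutes with $z$ by uniqueness, and it is defined over $k$ by Lemma~\ref{lem:descent}.
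\end{proof}

\section{Cubics with and without rational points}\label{sec:Q}

Consider the twisted Hesse forms
\[
H_{t,m}(x)=x_0^3+mx_1^3+m^2x_2^3+tm\,x_0x_1x_2=H_{t,1}(x_0,m^{1/3}x_1,m^{2/3}x_2).
\]
Note that $mH_{t,m}$ and $H_{t,m}$ differ by a change of coordinates:
\begin{equation}\label{eq:scale}
H_{t,m}(mx_2,x_0,x_1)=mH_{t,m}(x_0,x_1,x_2).
\end{equation}

\begin{theorem}\label{thm:family}
Let $k$ be any field of characteristic zero and $m,c\in k^\times$. The cubics
\[
X\colon 7H_{1,m}(x)+2c\,H_{-5,m}(y)=0,\qquad X'\colon 2H_{-5,1}(x)+7c\,H_{1,m}(y)=0
\]
satisfy $\calA_X\simeq\calA_{X'}$ and $F\cong F'$ over $k$, and $X'$ is unirational over $k$. Suppose that $m$ is a uniformizer for a discrete valuation of $k$, and that $2c/7$ is a unit whose residue is not a cube. Then every closed point of $X$ has degree divisible by $3$.
\end{theorem}

The last hypothesis can be met over any number field, using a prime above some $p\equiv1\bmod3$. It can also be met over $\bC(s,t)$, with $m=s$ and $c=t$.

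For the first assertion we may replace $k$ by $\bQ(m,c)$, and so assume $k\subset\bC$. We first construct the isomorphism $u$ required by Theorem~\ref{thm:sums}, and then determine $\kappa$.

\subsection{An isogeny of degree two}
Let $E$ and $E'$ be the curves $H_{1,1}=0$ and $H_{-5,1}=0$ over $\bQ$, with the flex $(1:-1:0)$ as origin. With $v=x_0+x_1$ and $w=x_0-x_1$,
\begin{equation}\label{eq:hesse}
4H_{t,1}=w^2(3v-tx_2)+v^3+tv^2x_2+4x_2^3 .
\end{equation}
Work in the chart $tx_2-3v=1$. For $t=1$, put $U=16(v+2x_2)$ and $V=112w$. For $t=-5$, put $U=49(v-x_2)$ and $V=392w$. This gives
\[
E\colon V^2=U(U^2+13U+128),\qquad E'\colon V^2=U(U^2-26U-343).
\]
Since $13^2-4\cdot128=-343$, there is an isogeny $\varphi\colon E\to E'$ of degree $2$ over $\bQ$. As $j(E)=215^3/28^3$ is not an integer, $E$ has no complex multiplication. So every homomorphism $E\to E'$ over $\bC$ is a multiple of $\varphi$ and has even degree. In particular, none has degree $n^2+n+1$.

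\begin{lemma}\label{lem:u}
The pairs $(f_1,f_2)=(7H_{1,m},2H_{-5,m})$ and $(f_1',f_2')=(2H_{-5,1},7H_{1,m})$ satisfy the hypothesis of Theorem~\ref{thm:sums}.
\end{lemma}
\begin{proof}
The group $\mu_3$ acts freely on $E$ and $E'$ by $\mathrm{diag}(1,\zeta,\zeta^2)$, hence by translations. This gives embeddings $i\colon\mu_3\to E$ and $i'\colon\mu_3\to E'$ over $\bQ$. The curve $H_{t,m}=0$ is the twist of $H_{t,1}=0$ by the $\mu_3$-torsor of cube roots of $m$. We have $E'[3]\cong\mu_3\times\bZ/3$ over $\bQ$, so $\varphi i=\pm i'$. Choose the sign of $\varphi$ so that $\varphi i=-i'$. Then $\hat\varphi i'=-2i=i$.

Define
\[
u_0\colon E\times E'\to E'\times E,\qquad(P,P')\mapsto(\varphi P+P',\,-P-\hat\varphi P').
\]
Since $\hat\varphi\varphi=2$, we have
\[
\begin{pmatrix}\hat\varphi&-1\\1&-\varphi\end{pmatrix}
\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\begin{pmatrix}\varphi&1\\-1&-\hat\varphi\end{pmatrix}
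=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
So $u_0$ is an isomorphism, and $u_0^*\calO(1,-1)$ is numerically equivalent to $\calO(1,-1)$. Both bundles are symmetric, so they differ by a rational $2$-torsion point of $\mathrm{Pic}^0$. The homomorphism $\mathrm{diag}(3,-3)$ attached to $\calO(1,-1)$ is bijective on $2$-torsion. Hence, after composing $u_0$ with translation by a rational $2$-torsion point, we get $u_0^*\calO(1,-1)\cong\calO(1,-1)$.

The linear part of $u_0$ sends $(i,i')$ to $(0,-2i)=(0,i)$. Thus $u_0$ is equivariant for the diagonal action of $\mu_3$ on the source and the action on the second factor of the target. Twisting by the cube roots of $m$ gives $u$.
\end{proof}

\subsection{Planes and the constant $\kappa$}

\begin{lemma}\label{lem:kappa}
For the pairs of Lemma~\ref{lem:u}, the constant $\kappa$ of Theorem~\ref{thm:sums} lies in $m^{\bZ}\cdot k^{\times3}$.
\end{lemma}
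\begin{proof}
Work over $K=k(\zeta,m^{1/3})$. There we may change coordinates so that $m=1$, and all elements of $\Gamma$ are defined over $K$.

Let $S\subset H^4(X_1,\bQ)$ be the orthogonal complement of the $z$-invariants. It has dimension $18$ by Lemma~\ref{lem:invariant}. The irreducible complex representations of $\Gamma$ on which $z$ acts nontrivially are two conjugate representations of dimension $9$. Hence $S$ is irreducible over $\bQ$.

By \eqref{eq:hesse}, $H_{t,1}$ restricts to $\frac{t^3+27}{27}x_2^3$ on the tangent line $3v=tx_2$ at the origin. On the $\bP^3$ spanned by the two tangent lines, the equations of $X_1$ and $X'_\kappa$ therefore become
\[
\tfrac{196}{27}(x_2^3-y_2^3)\qquad\text{and}\qquad\tfrac{196}{27}(\kappa y_2^3-x_2^3).
\]
In each case we get three planes permuted by $z$, whose classes sum to $h^2$. Distinct planes have distinct classes, since a plane has self-intersection $3$ and two distinct planes have intersection number at most $1$.

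For such a plane $\Pi\subset X_1$, the class $[\Pi]-h^2/3$ is a nonzero element of $S$. Its $\Gamma$-translates span $S$, and all come from planes defined over $K$. So the Galois group of $K$ acts trivially on $S\otimes\bQ_\ell(2)$. The map in Theorem~\ref{thm:sums} is defined over $k$ and commutes with $z$, so the same holds for $X'_\kappa$. The three planes in $X'_\kappa$ are then each defined over $K$, which means that $\kappa$ is a cube in $K$. The claim follows from Kummer theory over $k(\zeta)$, as $[k(\zeta):k]\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
By Lemma~\ref{lem:kappa} and \eqref{eq:scale}, $X'_{\kappa c}\cong X'_c$ over $k$. So Theorem~\ref{thm:sums} gives $\calA_X\simeq\calA_{X'}$ and $F\cong F'$. The cubic $X'$ contains the point $(1:-1:0:0:0:0)$, hence is unirational \cite{Kol}.

For the last claim, put $a=2c/7$. The equation of $X$ is
\[
\sum_{i=0}^2m^i(x_i^3+ay_i^3)+m\,(x_0x_1x_2-5a\,y_0y_1y_2)=0.
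\]
Suppose it has a nonzero solution over an extension of degree prime to $3$. Choose an extension $\mathrm{val}$ of the valuation, with value group $\bZ$, whose ramification index $e$ and residue degree are prime to $3$. The residue of $a$ is still not a cube.

Put $n_i=\min(\mathrm{val}\,x_i,\mathrm{val}\,y_i)$. The $i$-th term of the sum has valuation $ie+3n_i$. Those of these three numbers that are finite are distinct modulo $3$, so their minimum is attained exactly once. The remaining term has valuation at least $e+n_0+n_1+n_2$. This is the mean of the three numbers, so it exceeds their minimum. Hence the left side cannot vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
Take $m=7$ and $c=1$ in Theorem~\ref{thm:family}, and use \eqref{eq:scale} to replace $7H_{1,7}$ by $H_{1,7}$. After exchanging $x$ and $y$ in $X'$, we obtain the two stated equations. The valuation argument above applies to $X$ at the prime $7$ with $a=2$, which is not a cube modulo $7$. Finally, the existence of a rational point is a stable birational invariant of smooth projective varieties, by the Lang--Nishimura lemma.
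\end{proof}

\section{Real cubics with two components}\label{sec:R}

We now prove Theorem~\ref{thm:R}. Real cubic fourfolds were classified up to deformation by Finashin and Kharlamov \cite{FK}; we work with those whose real locus is disconnected. We define the invariant in Section~\ref{subsec:inv}, using equivariant cohomology in the manner of \cite{BW}, and evaluate it on two spheres in Section~\ref{subsec:spheres}. In Section~\ref{subsec:lattice} we construct an isometry that does not preserve it.

\subsection{A stable birational invariant}\label{subsec:inv}
Let $G=\mathrm{Gal}(\bC/\bR)$. Let $X$ be a smooth real cubic fourfold such that $X(\bR)$ has two components, and choose a point $p_0,p_1$ in each.

\begin{lemma}\label{lem:eps}
Every $x\in H^4(X,\bZ)^G$ lifts to a class $\tilde x\in H^4_G(X(\bC),\bZ)$, and
\[
\varepsilon_X(x)=\tilde x|_{p_1}-\tilde x|_{p_0}\in H^4(G,\bZ)=\bZ/2
\]
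is independent of the lift and of the points. It is additive in $x$.
\end{lemma}
\begin{proof}
Consider the spectral sequence $H^p(G,H^q(X,\bZ))\Rightarrow H_G^{p+q}(X(\bC),\bZ)$. The odd cohomology of $X$ vanishes and $H^5(G,\bZ)=0$. So the only obstruction to lifting $x$ is $d_3x\in H^3(G,H^2(X,\bZ))=\bZ/2$.

The class $h$ lifts to $H^2_G(X(\bC),\bZ(1))$, so $d_3$ commutes with multiplication by $h^3$. Since $h^4=3$ is odd, this multiplication is injective on $H^3(G,H^2(X,\bZ))$. As $xh^3=0$, we get $d_3x=0$.

The group $G$ acts on $H^2(X,\bZ)$ by $-1$, so $H^2(G,H^2(X,\bZ))=0$. Two lifts therefore differ by a class pulled back from a point, which does not affect $\varepsilon_X$. Finally, $\tilde x|_p$ is locally constant in $p\in X(\bR)$.
\end{proof}

\begin{proposition}\label{prop:obstruction}
Let $X$ and $X'$ be two such cubics that are stably birational over $\bR$. Then there is a $G$-equivariant morphism of Hodge structures $\Theta\colon H^4(X',\bZ)\to H^4(X,\bZ)$ with $\varepsilon_X\circ\Theta=\varepsilon_{X'}$ on invariant classes.
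\end{proposition}
\begin{proof}
Choose a smooth projective real variety $Y$ with birational morphisms $a\colon Y\to X\times\bP^n$ and $b\colon Y\to X'\times\bP^n$. Let $i\colon X\to X\times\bP^n$ be the fiber over a real point, and put $\Theta=i^*a_*b^*\mathrm{pr}_1^*$. The same formula defines a compatible map on equivariant cohomology.

Over the open set where $a$ is an isomorphism, $a_*$ is the identity. So for a general real point $p$ of $X\times\bP^n$, the value of $a_*b^*\mathrm{pr}_1^*\tilde x$ at $p$ is the value of $\mathrm{pr}_1^*\tilde x$ at $ba^{-1}(p)$. The map $ba^{-1}$ and its inverse are defined outside codimension two, so they induce inverse bijections on real components. The equality follows.
\end{proof}

\subsection{Geometry}\label{subsec:spheres}

\begin{lemma}\label{lem:spheres}
There is a smooth real cubic fourfold $X_0$ whose real locus has two components and Euler characteristic $3$, with classes $s,\delta\in H^4(X_0,\bZ)_{prim}^G$ such that
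\[
s\cdot s=\delta\cdot\delta=2,\qquad s\cdot\delta=-1,\qquad\varepsilon_{X_0}(s)=1,\qquad\varepsilon_{X_0}(\delta)=0.
\]
\end{lemma}
\begin{proof}
Start with the cubic $w(y_1^2+\dots+y_4^2)=w^2x-x^3$. Its singular locus $\{w=x=\sum y_i^2=0\}$ has no real points and misses the chart $w=1$. The real locus consists of the $4$-sphere $\Sigma$ over $0\le x\le1$ and a second component. The latter is the union of the $\bR^4$ over $x\le-1$ and an $\bR\bP^3$ at infinity.

The points with $-1\le x\le0$ and all $y_i$ purely imaginary form another $4$-sphere $\Delta$. Conjugation acts on it by $y\mapsto-y$, preserving the orientation and fixing two points. Both spheres are totally real, so each has self-intersection $2$. They meet only at the origin, and transversally. Their classes are primitive because they avoid the hyperplane $w=0$.

The spheres and the real locus are compact and avoid the singularities. They therefore persist, equivariantly, on a nearby smooth real cubic $X_0$. Let $s$ and $\delta$ be the classes of $\Sigma$ and $\Delta$, suitably oriented, and lift them by their equivariant Thom classes. The lift of $\delta$ vanishes at every real point outside $\Delta$, so $\varepsilon_{X_0}(\delta)=0$. The lift of $s$ vanishes on the second component. At a point of $\Sigma$ it restricts to the Euler class of four copies of the sign representation, which generates $H^4(G,\bZ)$. So $\varepsilon_{X_0}(s)=1$.
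\end{proof}

Let $\Lambda=H^2(F(X_0),\bZ(1))$, with eigenlattices $\Lambda_\pm$ for $G$. Then $g\in\Lambda_+$, and $\alpha$ identifies $H^4(X_0,\bZ)^G_{prim}$ with $\Lambda_0=g^\perp\cap\Lambda_+$. We regard $s$ and $\delta$ as elements of $\Lambda_0$ of square $-2$, and $\varepsilon=\varepsilon_{X_0}$ as a linear form on $\Lambda_0/2\Lambda_0$. By the Lefschetz formula, conjugation has trace $3$ on $H^4(X_0)$. Hence $\Lambda_0$ has rank $12$ and $\Lambda_-$ has rank $10$.

We identify the cohomology of all real cubics near $X_0$ with that of $X_0$. This preserves the $G$-action and $\varepsilon$. The period of such a cubic has the form
\begin{equation}\label{eq:period}
\frac{\omega_+}{\sqrt{\omega_+^2}}+i\,\frac{\omega_-}{\sqrt{\omega_-^2}},
\end{equation}
with $\omega_+\in\Lambda_0\otimes\bR$ and $\omega_-\in\Lambda_-\otimes\bR$ of positive square. In particular, $\Lambda_+$ has signature $(2,11)$. The period map on the space of smooth cubic forms is a submersion and is compatible with conjugation. So there are nonempty open cones $\calU_+\subset\Lambda_0\otimes\bR$ and $\calU_-\subset\Lambda_-\otimes\bR$ of positive vectors such that every $(\omega_+,\omega_-)\in\calU_+\times\calU_-$ arises from a real cubic near $X_0$.

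\subsection{Lattice theory}\label{subsec:lattice}

\begin{lemma}\label{lem:isometry}
For every $n\ge2$, there is an isometry $\gamma$ of $\Lambda$, fixing $\Lambda_-$ pointwise and fixing some $\beta\in\calU_+$, with the following properties. Let $N$ be the saturation of $\langle g,\gamma^{-1}g\rangle$.
\begin{enumerate}
\item $N\otimes\bZ_5=\bZ_5g\oplus\bZ_5y$, with $y\ne0$, $(g,y)=0$ and $y^2\equiv0\bmod5^n$.
\item There is $x\in N^\perp\cap\Lambda_0$ with $x\equiv\delta$ and $\gamma x\equiv s$ modulo $2\Lambda_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The reflections in $s$ and $\delta$ generate a symmetric group $S_3$. Let $r$ be the element of order $3$ with $r\delta=s$. It is the square of a product of these two reflections.

By weak approximation, choose a rational $\beta\in\calU_+$ that is $2$-adically close to a non-isotropic vector of $\Lambda_0\otimes\bQ_2$ orthogonal to $s$ and $\delta$. Let $V=\beta^\perp\subset\Lambda_+\otimes\bQ$, of signature $(1,11)$. We extend isometries of $V$ by the identity on $\beta$ and $\Lambda_-$. The projections $s',\delta'$ of $s,\delta$ to $V$ are orthogonal to $g$ and $2$-adically close to $s,\delta$. Define $r'$ from $s',\delta'$ as $r$ was defined from $s,\delta$. If the approximation is good enough, then $r'$ preserves $\Lambda\otimes\bZ_2$, and
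\begin{equation}\label{eq:mod2}
\delta'\equiv\delta,\qquad r'\delta'\equiv s\pmod{2\Lambda\otimes\bZ_2}.
\end{equation}

A quadratic space of dimension at least $5$ over $\bQ_p$ is isotropic. So for $p=2,5$ we can choose a nonzero isotropic vector $y_p\in V\otimes\bQ_p$ orthogonal to $g$, with $y_2$ also orthogonal to $s'$ and $\delta'$. After scaling $y_p$, the Eichler transvection
\[
t_p(v)=v+(v,g)\,y_p-(v,y_p)\,g-3(v,y_p)\,y_p
\]
preserves $\Lambda\otimes\bZ_p$. Put $\gamma_2=r't_2$ and $\gamma_5=t_5$. Then $\gamma_p^{-1}g=g-6y_p$ and $\gamma_2\delta'=r'\delta'$.

Since $t_p$ is unipotent and $r'$ is a square, each $\gamma_p$ lifts to $\mathrm{Spin}(V)(\bQ_p)$. As $V$ is indefinite, $\mathrm{Spin}(V)$ satisfies strong approximation \cite[Theorem 7.12]{PR}. We obtain a rational isometry $\gamma$ of $V$ that preserves $\Lambda\otimes\bZ_p$ for every prime $p$, hence preserves $\Lambda$, and is as close as we like to $\gamma_2$ and $\gamma_5$.

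For $p=2,5$, the space $N\otimes\bQ_p$ is then a plane close to $\langle g,y_p\rangle$. At $p=5$ this gives (1), because $g^2=6$ is a unit. At $p=2$, the vector $\delta'$ is orthogonal to $\langle g,y_2\rangle$, so $N^\perp\cap(\Lambda_+\otimes\bQ)$ contains a vector $x$ that is $2$-adically close to $\delta'$. Then $\gamma x$ is close to $r'\delta'$. Multiplying by an odd integer makes $x$ integral. Both $x$ and $\gamma x$ then lie in $\Lambda_0$, and \eqref{eq:mod2} gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:R}]
Take $\gamma$, $\beta$, $N$ and $x$ from Lemma~\ref{lem:isometry}, and let $T=N^\perp\subset\Lambda$. Since $\gamma\beta=\beta$, the vector $\beta$ is orthogonal to $N$. For $\omega_+\in(T\cap\Lambda_+)\otimes\bR$ near $\beta$, both $\omega_+$ and $\gamma\omega_+$ lie in $\calU_+$. Given also $\omega_-\in\calU_-$, let $X$ and $X'$ be real cubics near $X_0$ with periods $(\omega_+,\omega_-)$ and $(\gamma\omega_+,\omega_-)$. They are deformation equivalent. They contain real lines, since every smooth real cubic surface does.

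The periods \eqref{eq:period} obtained for $X$ fill a totally real submanifold of dimension $10+9=19$ in the $19$-dimensional complex period domain of $T$. Such a submanifold is not contained in a countable union of proper analytic subsets. So we may assume that $\NS(F)=N$, that the only Hodge endomorphisms of $T$ are the integers, and that $X$ and $X'$ are very general in $\calC_d$, where $d=|\mathrm{disc}\,T|$. By Lemma~\ref{lem:isometry}(1), $5^n$ divides $d$. Thus infinitely many $d$ occur.

For (\textbf{BF}), note that $\gamma$ is a $G$-equivariant Hodge isometry $H^2(F,\bZ)\to H^2(F',\bZ)$. Every class in $N$ has square congruent to $6a^2$ modulo $25$ for some integer $a$. So $N$ has no class of square $-2$ or $-10$, and the ample cones of $F$ and $F'$ are their positive cones. By Theorem~\ref{thm:torelli} and Lemma~\ref{lem:descent}, one of $\pm\gamma$ is induced by an isomorphism $F\cong F'$ over $\bR$.

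Finally, suppose that $X$ and $X'$ are stably birational over $\bR$, and let $\Theta$ be as in Proposition~\ref{prop:obstruction}. It maps the transcendental lattice $\gamma T$ of $X'$ into $T$. So $\Theta\gamma$ acts on $T$ as an integer $e$, and
\[
1=\varepsilon(\gamma x)=\varepsilon(\Theta\gamma x)=e\,\varepsilon(x)=0.
\]
This contradiction completes the proof.
\end{proof}

\end{document}
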